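# The integral flow–multicut gap of fully planar instances is at most 3

Claude

*Autonomous unpublished manuscript*

**Abstract.** Garg and Kumar proved that if the supply and demand edges of a multiflow instance together form a planar graph, then the minimum multicut is at most twice the maximum half-integral flow and at most four times the maximum integral flow. The first factor is tight, and they left the second open. We lower it from 4 to 3. If the maximum integral flow has value ν ≥ 1, there is a multicut of capacity at most 3ν − 1. For every fixed ε > 0, an integral flow and a multicut within a factor 3 + ε of each other can be found in polynomial time.

## 1. Introduction

A multiflow instance consists of supply edges with nonnegative integer capacities and demand edges on the same vertex set. It is *fully planar* (a *Seymour instance*) if all these edges together form a planar graph. Let τ be the minimum capacity of a multicut. Let ν, ν₁/₂ and ν\* be the maximum values of an integral, half-integral and fractional multiflow. Then ν ≤ ν₁/₂ ≤ ν\* ≤ τ.

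**Previous results for fully planar instances.**

- Huang, Mari, Mathieu, Schewior and Vygen [3] and Garg, Kumar and Sebő [2] proved that τ/ν is bounded. The latter showed ν₁/₂ ≤ 2ν and τ ≤ 8ν, and gave instances with τ/ν₁/₂ tending to 2.
- Garg and Kumar [1] constructed half-integral duals for uncrossable cut cover problems. They deduced the tight bound τ ≤ 2ν₁/₂, and hence **τ ≤ 4ν**. They asked for the exact integral gap, which they placed between 2 and 4.
- Schlomberg [4] bounded the smaller ratio ν\*/ν by (20 + √130)/9 ≈ 3.49. For τ/ν, that paper records the bound 4.
- Schlomberg, Thiele and Vygen [5] gave a (3 + ε)-approximation for ν. Its guarantee is relative to ν, so it does not bound τ/ν or ν\*/ν.

These are the best bounds I know of. I was not able to consult the text of the recent dissertation [6].

**Theorem 1.** Every fully planar instance satisfies

$$\tau\le \max\{0,\;3\nu-1\}.$$

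For every fixed ε > 0, one can compute in polynomial time an integral multiflow and a multicut whose capacity is at most 3 + ε times the value of the flow.

In particular ν\* ≤ 3ν, which also improves the bound 3.49 for these instances. The same bounds hold for edge-disjoint paths, where each demand is served at most once: put a unit supply edge in series with each demand edge.

The inequality is attained for ν = 1 by a three-edge star with a triangle of demands. I do not determine the exact gap, which now lies in [2, 3].

Uncrossability and planarity alone cannot give Theorem 1. For the uncrossable family of all cycles of a planar graph, the ratio of edge covering to edge-disjoint packing can approach 4, by an example of Král' (see [4, 7]).

**Method and credit.** We work in the planar dual and use a primal–dual step with integer increments. The step contracts groups of mutually conflicting minimal cuts. The main new ingredient is Proposition 5, which bounds the cost of undoing such a contraction by about three times the independence number of the group.

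Several ideas come from earlier work:

- The witness tree in Lemma 6 is that of Williamson, Goemans, Mihail and Vazirani [8].
- The Four Colour Theorem was used for this problem in [2].
- Merging groups of conflicting faces, and reducing a group by merging a neighbourhood, appear in work on odd cycles [9, 10].
- Lemma 3(c) is related to the rounding of 2-covers of laminar families in [11].
- Lemma 4(c) is a form of Fleischner's splitting lemma [12].

**Results used.** Write α for the independence number.

- **(T1)** Planar graphs are 4-colourable [13]. So a planar graph has at most 4α vertices.
- **(T2)** A 4-connected planar graph is Hamiltonian [14], and remains so after deleting any two vertices [15].
- **(T3)** Given three edges of a facial cycle of a 2-connected plane graph J, there is a cycle C through them such that each component of J − V(C) has at most three neighbours on C [15, 16].
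- **(T4)** A 2-connected graph with α ≤ 2 is Hamiltonian [17].
- **(T5)** There are exactly three triangle-free graphs on eight vertices with α ≤ 3 (see [18]). They are the 8-cycle with two consecutive, three, or four long diagonals.
- **(T6)** From an n-vertex planar graph one can delete, in polynomial time, at most δn vertices so that every remaining component has O(δ⁻²) vertices [19].

## 2. The dual problem

A graph is *bridgeless* if no cut has exactly one edge. It need not be connected. For a vertex set A, let H/A be obtained from H by identifying A to one vertex. For a set P of edges, not necessarily in H, let H/P be obtained by identifying the ends of each edge of P. Parallel edges are kept, so identifying vertices preserves bridgelessness.

From now on, an *instance* is a plane multigraph G = (V, E ∪ F) with costs c : E → ℤ≥0, in which no edge of F is a bridge.

- A *cover* is a set Q ⊆ E such that every edge of F lies on a cycle of F ∪ Q.
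- An *F-cut* is a cut containing exactly one edge of F.
- A *packing* is a multiset of F-cuts using each e ∈ E at most c(e) times.

Let τ(G,c) be the minimum cost of a cover and ν(G,c) the maximum size of a packing.

Let G be the planar dual of a connected fully planar multiflow instance, with E dual to the supply edges and F dual to the demand edges. Covers correspond to multicuts [2]. Each F-cut contains the dual of a cycle with exactly one demand edge, and each such cycle gives an F-cut. So packings correspond to integral multiflows, and the inequality of Theorem 1 is the following statement.

**Theorem 2.** Every instance satisfies τ(G,c) ≤ max{0, 3ν(G,c) − 1}.

## 3. The cost of undoing a contraction

An *environment* for a set A is a multigraph H with A ⊆ V(H) such that H/A is bridgeless.

For a connected graph K, let **γ(K)** be the least g with the following property: for every environment H for V(K), there is P ⊆ E(K) with |P| ≤ g such that H/P is bridgeless. We say that the edges of P are *bought*. Loops and parallel edges of K do not affect γ, and we discard them.

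Call a cycle *long* if it has at least four vertices.

**Lemma 3.** Let K be connected with n vertices.

- (a) γ(K) ≤ n − 1.
- (b) If K[U] is connected, then γ(K) ≤ γ(K[U]) + γ(K/U).
- (c) If K is Hamiltonian, then γ(K) ≤ ⌊2n/3⌋.
- (d) If K has a long cycle, then γ(K) ≤ n − 2.

*Proof.* Let H be an environment for V(K).

(a) Buy a spanning tree.

(b) H/U is an environment for V(K/U). Buy a suitable set P₁ of at most γ(K/U) edges, which we may take to be a forest of K/U. As a set of edges of K, it identifies no two vertices of U. So H/P₁ is an environment for U, and γ(K[U]) further edges suffice.

(c) Contracting the 2-edge-connected components of H gives a forest. Each leaf contains a vertex of K, because H/V(K) is bridgeless.

For every j ≥ 1, each nonzero element of ℤ₃ is a sum of j nonzero elements. Working outwards from one leaf of each tree, we can therefore choose a nowhere-zero ℤ₃-flow on the forest that is conserved at all non-leaves. Route it within the contracted components. This gives a ℤ₃-flow on H that is nonzero on all bridges and conserved outside V(K).

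There are three ways to complete this flow to a circulation using the edges of a Hamiltonian cycle of K. Each cycle edge has value zero in exactly one of them. So some completion has support P ⊆ E(K) with |P| ≤ 2n/3. A circulation vanishes on bridges, so no bridge of H is a bridge of H + P. Hence H/P is bridgeless.

(d) Apply (b) to the vertex set of a cycle of length ℓ ≥ 4. Then use (a), (c) and ⌊2ℓ/3⌋ ≤ ℓ − 2. ∎

Fix an environment H for A, and let d(U) be the number of edges of H leaving U. For j ∈ {0,1}, call S ⊆ A a *j-set* if S = U ∩ A for some U with d(U) = j.

**Lemma 4.**

- (a) The complement in A of a j-set is a j-set. Intersections and differences of 0-sets are 0-sets. No set is both a 0-set and a 1-set.
- (b) If ∅ ≠ S ⊊ A is not a 1-set, then H/S is an environment for A ∖ S.
- (c) Let u, v, w be distinct. If {u}, {v}, {w}, {u,v} and {v,w} are 1-sets, then {u,v,w} is a 0-set.

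*Proof.* (a) Only the last statement needs an argument. If S were both, the symmetric difference of the two sets U would miss A and have exactly one leaving edge. That edge would be a bridge of H/A.

(b) A one-edge cut of (H/S)/(A ∖ S) would either be a cut of H/A or show that S is a 1-set.

(c) Let U and U′ realise {u,v} and {v,w} as 1-sets. By (a), each of d(U ∖ U′), d(U′ ∖ U) and d(U ∩ U′) is positive. Since d(U ∖ U′) + d(U′ ∖ U) ≤ 2, we have d(U ∖ U′) = 1. As d(U) ≡ d(U ∖ U′) + d(U ∩ U′) modulo 2, it follows that d(U ∩ U′) ≥ 2. Submodularity now gives d(U ∪ U′) = 0. ∎

Suppose S is a single vertex or the two ends of an edge of K, and S is not a 1-set. By (b) we may *split off* S: buy |S| − 1 edges and continue with K − S.

## 4. Bounding γ in planar graphs

Call a connected graph K *exceptional* if V(K) can be partitioned into α(K) cliques of size 3 or 4 so that contracting the parts of size 4 leaves no long cycle.

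**Proposition 5.** Every connected planar graph K satisfies γ(K) ≤ 3α(K) − 1. If K is not exceptional, then γ(K) ≤ 3α(K) − 2.

*Proof.* Let K be a counterexample with the fewest vertices. Put V = V(K), n = |V| and α = α(K), and write α(A) for α(K[A]). Then γ(K) ≥ 3α − 1. Lemma 3 settles the complete graphs K₁, …, K₄, so α ≥ 2.

### Step 1. K does not decompose

We claim:

> (∗) There is no partition of V into nonempty sets A, B with α ≥ α(A) + α(B).

Otherwise equality holds. Let K¹, …, Kᵐ be the components of K[A] and K[B]. By Lemma 3 and minimality,

$$\gamma(K)\le \sum_i\gamma(K^i)+m-1\le 3\alpha-1 .$$

The bound improves to 3α − 2 if some Kⁱ is not exceptional.

If all are exceptional, then V is partitioned into α cliques, say q of size 4 and the rest of size 3. Either K is exceptional, or contracting these q cliques leaves a graph on 3α − 2q vertices with a long cycle. In the second case γ(K) ≤ 2q + (3α − 2q − 2) = 3α − 2. So K is not a counterexample, which proves (∗).

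Next, **no clique separates K**. Suppose V is the disjoint union of a clique C and nonempty sets A, B with no edge between A and B.

- If some v ∈ C has α(A + v) > α(A) and α(B + v) > α(B), then α ≥ α(A) + α(B) + 1 ≥ α(A ∪ C) + α(B).
- Otherwise put C_A = {v ∈ C : α(A + v) = α(A)} and C_B = C ∖ C_A. An independent set has at most one vertex in C, so α(A ∪ C_A) + α(B ∪ C_B) = α(A) + α(B) ≤ α.

Both cases contradict (∗).

Thus K is 2-connected. It also contains no K₄, since in a larger planar graph one of the triangles of a K₄ is separating.

### Step 2. The case α = 2

By (T1) and (T4), n ≤ 8 and K is Hamiltonian. If n ≤ 7, Lemma 3(c) gives γ(K) ≤ 4, a contradiction.

Let n = 8. Apply (T5) to the complement of K and multiply the vertex labels by 3. This labels V by ℤ₈ so that i is adjacent to i ± 1 and i ± 2. Fix an environment. We show that four edges suffice.

If some singleton is not a 1-set, split it off. The other seven vertices span a cycle, so four edges suffice.

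Now assume that all singletons are 1-sets. By Lemma 4(a), the 0-sets of size 3 are pairwise disjoint, so there are at most two. Consider the triples

$$\{6,0,2\},\quad\{7,1,3\},\quad\{5,7,1\},\quad\{4,5,6\},\quad\{2,3,4\}.$$

A given triple belongs to at most three of the eight rotations of this list. After rotating the labels, we may therefore assume that none of the five is a 0-set.

By Lemma 4(c), one of {6,0} and {0,2} is not a 1-set. The list is invariant under i ↦ −i, so assume it is {0,2}, and split it off.

In the new environment, {7,1,3} is not a 0-set. Otherwise {7,1,3} or {4,5,6} would have been a 0-set before. By Lemma 4(c), we can split off one of {7,1}, {1,3}, {7}, {1}, {3}.

- Splitting off a pair leaves the 4-cycle 3,4,6,5 or 4,5,7,6. In total we buy at most 1 + 1 + 2 edges.
- Splitting off a singleton leaves a connected five-vertex graph containing one of these cycles. In total we buy at most 1 + 3 edges.

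So γ(K) ≤ 4, a contradiction. Hence α ≥ 3.

### Step 3. K is not 4-connected

Suppose it is. Then γ(K) ≤ ⌊2n/3⌋ by (T2), and n ≤ 4α. This gives γ(K) ≤ 3α − 2 unless α = 3 and n = 12.

In that case, fix an environment. Some vertex or edge can be split off. Otherwise, for a vertex v with neighbours u, w, w′, Lemma 4 would make {u,v,w} and {u,v,w′} 0-sets, and hence also {w}.

By (T2), deleting any two vertices of K leaves a graph with γ ≤ 6. So splitting off an edge costs at most 7 in total. Splitting off a vertex v also costs at most 7, since γ(K − v) ≤ 6 + 1 by Lemma 3(b). Thus γ(K) ≤ 7 = 3α − 2, a contradiction.

### Step 4. A smallest piece

For D ⊆ V, let N(D) be the set of its neighbours outside D. Let K_D be K[D ∪ N(D)] without the edges inside N(D). Call a nonempty set D a *piece* if:

- K[D] is connected, |N(D)| ≤ 3 and D ∪ N(D) ≠ V;
- K_D stays planar when a new vertex o adjacent to all of N(D) is added.

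Deleting a minimum separating set leaves components that are pieces, since another component can be contracted to o.

Choose a piece D of minimum size. Put k = |D|, X = N(D), U = D ∪ X and a = α(D).

**Claim.** If k ≥ 2, then |X| = 3 and K_D is Hamiltonian.

We have |X| ≥ 2 by 2-connectivity. Each of the following three situations would give a smaller piece.

1. *|X| = 2.* Take x ∈ X and an edge xv next to xo in the drawing. The edge ov can be added. Any component of K[D − v] is then a piece.
2. *Some x ∈ X has only one neighbour v in D.* Contract ox. Again any component of K[D − v] is a piece.
3. *Neither of these holds, and K_D has a cut vertex v.* Then v ∈ D. Every component of K_D − v meets X, because K is 2-connected, and therefore also meets D. Contract one such component into o. A component of K[D − v] inside another one is then a piece.

So |X| = 3, K_D is 2-connected, and X lies on a facial cycle. Apply (T3) to three edges of that cycle, one at each vertex of X. This gives a cycle C through X.

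A component of K_D − V(C) would be a proper subset of D with at most three neighbours. It would be a piece, because o can be placed on the other side of C. So C is Hamiltonian, proving the claim.

We need two more facts.

- **k ≤ 4a − 1.** By (T1), k ≤ 4a. Suppose k = 4a. Contract X + o in K_D + o and 4-colour the result. Each colour class has exactly a vertices of D. The class of the contracted vertex gives a maximum independent set of K[D] with no neighbour outside D. Then α ≥ α(D) + α(V ∖ D), contrary to (∗).
- **α(U) ≥ a + 1.** Otherwise α ≥ α(D) + α(V ∖ U) = α(U) + α(V ∖ U), contrary to (∗).

### Step 5. Reducing the piece

We construct a smaller connected planar graph K′ with

$$\gamma(K)\le\gamma(K')+3a,\qquad \alpha(K')\le\alpha-a. \tag{1}$$

*Case A: (k,a) ≠ (3,1).* Put K′ = K/U, with new vertex u.

We have γ(K[U]) ≤ 3a. For k = 1 this is Lemma 3(a). For k ≥ 2, the claim gives γ(K[U]) ≤ ⌊2(k+3)/3⌋. This equals 3 if (k,a) = (2,1), and is at most ⌊(8a+4)/3⌋ ≤ 3a if a ≥ 2.

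An independent set of K′ avoiding u extends by a vertices of D. In one containing u, we can replace u by a + 1 vertices of U. This proves (1).

*Case B: (k,a) = (3,1).* Here D is a triangle, and the Hamiltonian cycle of K_D alternates between D and X. Contract three alternate edges of this cycle. The result K′ is K − D with X made into a triangle.

Since K has no K₄, every vertex of X has a non-neighbour in D. So each independent set of K′ extends by a vertex of D. Together with Lemma 3(b), this proves (1).

In both cases, γ(K′) ≥ 3(α − a) − 1. By minimality, K′ is exceptional and α(K′) = α − a.

Consider its partition into cliques. A part of size 4 must contain u in Case A, and at least two vertices of X in Case B. So there is at most one such part. In Case A, let Z be the part containing u. In Case B, let Z be the part of size 4 if there is one, and any part otherwise. Since K is 2-connected, no vertex outside Z is a cut vertex of K′.

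Suppose there is another part T, necessarily a triangle. By Menger's theorem, K′/Z has two paths from Z to distinct vertices of T that share only Z and meet T only at their ends. With the third vertex of T they form a long cycle of K′/Z. This is impossible in an exceptional graph.

Hence K′ = Z and a = α − 1 ≥ 2, so we are in Case A. Now V ∖ U is a clique on at most three vertices. It is a piece, since D can be contracted to o. Therefore k ≤ 3, and

$$\gamma(K)\le\gamma(K[U])+\gamma(K')\le 4+2<3\alpha-1 .$$

This is the final contradiction. ∎

## 5. A degree bound

A *claw* is a component of F that is a subdivision of K₁,₃. A *closed triangle* is a triangle of cost-1 edges on the three leaves of a claw.

The next lemma extends the degree bound of [8] by allowing some closed triangles to be left out of the count.

**Lemma 6.** Consider an instance with costs c′, a nonempty vertex set M, and a family 𝒯 of disjoint closed triangles. Let F₀ be F without the claws of 𝒯. Assume:

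- (i) F₀/M is bridgeless.
- (ii) The claw of each T ∈ 𝒯 lies in a vertex set B_T disjoint from M, and every edge leaving B_T does so from a vertex of T.
- (iii) Each e ∈ E has cost at least the number of triangles of 𝒯 that it meets.

Then any cover can be turned, in polynomial time and without increasing its cost, into a cover Q such that F ∪ Q is bridgeless and

$$\sum_{v\in M}\deg_Q(v)\le 2|M|-2 .$$

*Proof.* Make the cover Q inclusion-minimal. Then H = F ∪ Q is bridgeless, and each edge of Q forms a two-edge cut with an edge of F.

We use some standard facts about bridgeless graphs. Being equal or forming a two-edge cut is an equivalence relation on edges. A cycle containing one edge of a class contains the whole class. Deleting a class C with |C| ≥ 2 from its component leaves |C| connected bridgeless graphs, which C joins in a ring. We call these graphs *beads*.

Let e ∈ Q have an end in M, and let C be its class. Call a bead *marked* if it meets M. The marked beads divide C into *gaps*, the stretches between consecutive marked beads. If only one bead is marked, all of C is one gap.

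**An exchange.** Suppose every gap contains an edge of Q. Then an F-path with both ends in marked beads stays inside one bead, since otherwise it would traverse a whole gap.

Delete from Q all edges in C or in unmarked beads. Edges of F inside marked beads remain on cycles. By (i), every edge of F₀ lies on an F-cycle or on an F-path with both ends in M. So all of F₀ remains covered.

It remains to repair the claws. Let T = {x,y,z} ∈ 𝒯 have j vertices in unmarked beads.

- If j = 0, its claw is still covered.
- If j = 1, say x is in an unmarked bead, then the y–z path of the claw is still covered. Add xy.
- If j ≥ 2, add two edges of T.

We claim that at least min{j,2} deleted edges meet T. Each vertex of T had an edge of Q, and all such edges at vertices of unmarked beads were deleted. So the claim can fail only if j = 2 and a single edge, joining y and z say, was the only edge of Q at those two vertices.

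In that case, edges of H leave B_T only from x. The x–y path of the claw contains an edge of C, and a cycle of H through that edge stays inside B_T. But this cycle must contain e, which has an end in M. This contradicts (ii) and proves the claim.

By (iii), the exchange does not increase the cost. It deletes e and adds no edge at M. Make the cover minimal again and repeat. After at most |E| exchanges, every class containing a Q-edge at M has a gap consisting only of F-edges.

**Counting.** For each such class C, fix an edge f_C in such a gap. To each e ∈ Q ∩ C with an end in M, assign the cut {e, f_C} of its component of H. Both shores of this cut meet M.

Fix a component of H that meets M. Its assigned cuts do not cross. For cuts from the same class, this is because they share f_C. Suppose a two-edge cut {e′, f′} crosses {e, f}. The shores of {e, f} are connected, so e′ and f′ lie in different shores. Every cycle through e′ then contains e, so the two cuts belong to the same class.

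Represent this cross-free family by a tree, with one tree edge for each cut and with the vertices of the component mapped to tree nodes. Each Q-edge at M lies in its own assigned cut and in no other. Its ends therefore map to the ends of its tree edge.

Suppose m nodes receive a vertex of M. They include all leaves of the tree, so their degrees sum to at most 2m − 2. Summing over the components of H that meet M proves the lemma. ∎

## 6. Proof of Theorem 2

We use induction on |E| + |F| + c(E). Contracting a zero-cost edge or an F-cycle changes neither τ nor ν, and neither does deleting a loop. So assume that all costs are positive, there are no loops, and F is a nonempty forest.

A *leaf* is a vertex with exactly one F-edge. The *conflict graph* K has the leaves as vertices, two being adjacent if an edge of cost 1 joins them. Choosing one such edge for each adjacent pair makes K a plane subgraph of G.

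For an independent set I of K, put

$$c'(e)=c(e)-|e\cap I|\ \ge 0 .$$

The cuts δ(v) with v ∈ I are F-cuts, so ν(G,c) ≥ ν(G,c′) + |I|. Every leaf has an E-edge, so c′(E) < c(E) if I is nonempty. By induction, it suffices to find a nonempty independent set I with

$$\tau(G,c)\le\tau(G,c')+3|I|-1. \tag{2}$$

We do this except in two situations, in §6.1 and §6.4, which we settle directly.

### 6.1 The position of closed triangles

A closed triangle T = {x,y,z} and its claw form a subdivision of K₄. Suppose another nontrivial component of F lies in the face bounded by xy and the x–y path of the claw.

Buy xy and contract this cycle. The instance splits into two smaller instances sharing one vertex. Both have positive cover cost: one contains the other component of F, and one contains the leg of z. If their packing numbers are ν₁ and ν₂, induction gives

$$\tau\le 1+(3\nu_1-1)+(3\nu_2-1)\le3\nu-1 .$$

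So we may assume that, for every closed triangle T, the side of T containing its claw contains no other leaf. Let B_T consist of T and the vertices on that side. Edges leave B_T only from T.

### 6.2 The region to be processed

In each exceptional component of K, fix a partition into cliques as in the definition. Call the parts *atoms*. Call the other components of K *ordinary*.

If no atom has size 4, all ordinary components and all atoms are *in play*.

Otherwise choose an atom Z of size 4 whose outer triangle bounds an inclusion-minimal closed disc Δ. Let w be its fourth vertex. The ordinary components and atoms lying in the interior of Δ are *in play*. All these atoms are triangles.

Within each exceptional component, order the triangles in play so that their union grows connectedly. In the component of Z, start from Z.

At most one vertex of a triangle T has a neighbour in Z or in an earlier triangle. Otherwise there would be a long cycle after contracting the atoms of size 4. Call this vertex the *entry* of T, choosing it arbitrarily if there is none.

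Any choice of at most one non-entry vertex i(T) from each triangle, together with w, is independent in K.

### 6.3 Open triangles

Call a triangle in play *open* if it is not closed. For each open triangle T we choose a non-entry vertex i(T), and put the opposite edge of T in a set P₀. Let M₀ be the set of all leaves not incident with P₀. We show that the choices can be made so that

$$(F/P_0)/M_0\ \text{ is bridgeless.} \tag{3}$$

Build a graph J from F as follows. Identify all leaves outside open triangles with a new vertex r. Identify each open triangle T to a vertex t_T, and add an edge t_T r.

This graph is bridgeless. Suppose a set U with r ∉ U has exactly one leaving edge.

- If that edge is in F, then U contains a leaf of F. So it contains some t_T, and t_T r also leaves U.
- If that edge is t_T r, then T is the set of leaves of a union of components of F. Each nontrivial component has at least two leaves, so T is closed.

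Both cases are contradictions.

Now process the open triangles one at a time. Let T = {x,y,z} have entry z. Split t_T into x, y, z and the end q of the edge to r. The result is an environment for {x,y,z,q} in which these four vertices have degree 1.

All four singletons are 1-sets, so {x,y,z} is not a 0-set. By Lemma 4(c), one of {x,z} and {y,z} is not a 1-set, say {y,z}. Identify y with z and x with q, and put i(T) = x. The graph stays bridgeless by Lemma 4(b).

At the end, contracting the added edges gives (3).

### 6.4 Closed triangles and clusters

Among the closed triangles in play, choose a maximal family of disjoint *pairs* (T,T′) joined by an edge zz′ of K, with z ∈ T and z′ ∈ T′. For each pair, choose non-entry vertices i(T) and i(T′) with i(T) ≠ z.

The *clusters* are the following disjoint connected subgraphs of K. Each has some *selected* vertices.

- Each ordinary component in play, with a maximum independent set selected.
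- The single vertex i(T) of each open triangle, which is selected.
- The graph T ∪ T′ + zz′ of each pair, with i(T) and i(T′) selected.
- The atom Z, if it exists, with w selected.

Consider an unpaired closed triangle T in play. If an edge of K joins it to a selected vertex of a cluster, call T *attached*. Take one such edge and two edges of T, and choose a non-entry vertex i(T). Otherwise call T *dormant*.

Let P consist of P₀ and the three edges taken for each attached triangle. Let I consist of the selected vertices and the vertices i(T) of attached triangles. Then I is independent. No edge of K joins a dormant triangle to I or to another dormant triangle.

If there is no cluster, then F consists of t ≥ 1 claws whose triangles are pairwise non-adjacent in K. In that case τ ≤ 2t and ν ≥ t, and we are done. So assume there is a cluster. Then I is nonempty.

### 6.5 Covering the contracted instance

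Contract P and all clusters, and let M be the set of vertices representing clusters. Every vertex of I maps into M.

If Z exists, the contracted graph is the union of an *inner part*, formed by the edges drawn in Δ, and an *outer part*. These share only the vertex representing Z, so they can be covered separately. If Z does not exist, the inner part is the whole graph.

Lemma 6 applies to the inner part, with costs c′ and with 𝒯 the dormant triangles:

- (i) follows from (3). Delete the dormant claws, which are separate blocks of the graph in (3), and identify M and all vertices outside the inner part with M₀.
- (ii) follows from §6.1. Each B_T contains no leaf outside T. So it lies in the inner part and is untouched by the contractions.
- (iii) holds because costs are positive, and an edge from a dormant triangle to I or to another dormant triangle has c-cost at least 2.

Start from an optimal cover of (G,c′). Apply Lemma 6 to its inner part and make its outer part minimal. We get a set Q with c′(Q) ≤ τ(G,c′) such that F ∪ Q is bridgeless in the contracted graph. The inner edges of Q have at most 2|M| − 2 ends at M.

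Let s be the number of pairs whose vertex z is incident with Q. Each gives an end at M that is not an end at I. All edges at I are inner edges, so

$$c(Q)=c'(Q)+\sum_{v\in I}\deg_Q(v)\le\tau(G,c')+2|M|-2-s. \tag{4}$$

### 6.6 Undoing the contractions

Buy P and keep it contracted. Uncontract the clusters one at a time. At each step, the current image of F ∪ Q is an environment for the cluster. Buy and contract edges of the cluster to make this image bridgeless again. At the end, Q and the bought edges form a cover of G.

An ordinary component needs at most 3α − 2 edges, by Proposition 5. The atom Z needs at most two.

A pair needs at most five edges, and we claim that four suffice if z is not incident with Q. Write T = {x,y,z}. First buy two edges of T′, contracting it to a vertex t. This leaves an environment for {x,y,z,t}.

If {t} is not a 1-set, split it off and buy two edges of T.

Otherwise {t} is not a 0-set, so the environment has a path from t to T that meets T only at its end. This path uses no edge of the claw of T, since B_T can be entered only through T. It does not end at z, whose only edge is a claw edge. Say it ends at x.

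This path and the x–z path of the claw are edge-disjoint, so {x} is not a 1-set. Split off x and buy yz and zz′. This proves the claim.

The fifth edges of pairs are thus paid for by the term −s in (4). Distribute the term 2|M| of (4) over the clusters. The remaining costs are bounded as follows.

| Object | Vertices of I | Edges bought | Share of (4) | Total |
|---|---|---|---|---|
| Ordinary component | α | 3α − 2 | 2 | 3α |
| Open triangle | 1 | 1 | 2 | 3 |
| Pair | 2 | 4 | 2 | 6 |
| Attached triangle | 1 | 3 | 0 | 3 |
| Z (at most one) | 1 | 2 | 2 | 4 |

Every bought edge has cost 1. The cover therefore costs at most τ(G,c′) + (3|I| + 1) − 2. This is (2), and Theorem 2 follows. ∎

## 7. The algorithm

Fix ε ∈ (0,1]. We follow the induction and compute a packing of some size p and a cover of cost at most max{0, (3+ε)p − 1}. Two changes make the procedure polynomial.

**Large components.** Components of K with fewer than 10/ε vertices are handled by exhaustive search.

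Treat every component with n ≥ 10/ε vertices as ordinary. By (T6), delete a set X of at most εn/10 vertices, leaving components K¹, …, Kᵐ of bounded size. Select the union I′ of maximum independent sets of the Kⁱ. By (T1), |I′| ≥ n/5.

To uncontract the component, follow the proof of Lemma 3(b). Buy a spanning tree of the graph with all Kⁱ contracted, and then treat each Kⁱ by exhaustive search. By Proposition 5, the number of edges bought is at most

$$(m+|X|-1)+\sum_i\bigl(3\alpha(K^i)-1\bigr)=3|I'|+|X|-1 .$$

Including its share 2 of (4), the component costs at most 3|I′| + εn/5 ≤ (3+ε)|I′|.

**Large capacities.** If some vertex of I has a neighbour in K, then passing to c′ lowers some cost from 1 to 0.

Otherwise all clusters are isolated vertices of K, P is empty and M = I. In this case put c′(e) = c(e) − t|e ∩ I|, for the largest integer t that keeps c′ ≥ 0 and condition (iii). The packing grows by t|I|. By Lemma 6, the cost of the cover grows by at most t(2|I| − 2) ≤ 3t|I| − 1. By maximality of t, some lowered cost is now at most 1.

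So |E| + |F| + Σₑ min{c(e), 2} decreases at every step. In §6.1, the two subinstances have disjoint edge sets and omit the contracted cycle. There are therefore O(|E| + |F|) steps, each taking polynomial time. This completes the proof of Theorem 1. ∎
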